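\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\zt}{\mathsf{Z}_2}
\newcommand{\iqc}{\mathsf{IQC}}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\DNE}[1]{{#1}\text{-}\mathrm{DNE}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathrm{LEM}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Tick}{\mathrm{Tick}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\Prv}{\mathrm{Pr}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vp}{\varphi}
\newcommand{\lr}{\leftrightarrow}
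\newcommand{\llr}{\longleftrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bd}{{\boxdot}}

\title{Prenex normal form theorems\\ without the law of excluded middle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujiwara and Kurahashi \cite{FK21} determined how much classical logic a theory between $\ha$ and $\pa$ needs in order to give formulas prenex normal forms of the same level. By their theorem, only $\pa$ has such normal forms at all levels. In this paper, we show that the prenex normal form theorem itself does not require classical logic. We construct a recursively axiomatizable extension of $\ha$ in which every formula is equivalent to a prenex formula, whose first-order logic is exactly intuitionistic predicate logic, which has the disjunction and numerical existence properties, and which is $\Pi_2$-conservative over $\ha$. Such a theory necessarily proves a false sentence. Without the disjunction property, we obtain a true theory with prenex normal forms and the same logic. In addition, we show that a subtheory of $\pa$ with prenex normal forms must prove Markov's principle and the double negation shift, but need not prove the lesser limited principle of omniscience.
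\end{abstract}

\section{Introduction}

In classical arithmetic $\pa$, the classes $\Sigma_k$ and $\Pi_k$ classify all formulas, because every formula has a prenex normal form. In intuitionistic arithmetic $\ha$ they cover only a small part of the language (cf.\ \cite{Weh97}), and other hierarchies have been designed to replace them \cite{Lei81,Bur00,FK25}. Akama et al.\ \cite{ABHK04} and Fujiwara and Kurahashi \cite{FK21} studied how much classical logic restores the normal forms. They use the classes $\E_k$ and $\U_k$ of formulas which the classical prenex operations turn into $\Sigma_k$ and $\Pi_k$. By \cite[Theorem 7.3]{FK21}, a theory between $\ha$ and $\pa$ makes every $\U_{k'}$ formula equivalent to a $\Pi_{k'}$ formula for all $k'\le k$ exactly when it proves $\DNE{(\Pi_k\lor\Pi_k)}$ (see \cite{Nak26} for a related separation result). Hence $\pa$ is the only such theory in which this works at every level. The usual quantifier shifts also lead to $\pa$: over $\ha$, the schema $\forall x(\psi\lor\vp(x))\to\psi\lor\forall x\vp(x)$ already yields excluded middle, by induction on formulas. (For logics rather than theories, see \cite{Suz22}.)

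These results leave open whether the prenex normal form theorem itself, with no condition on the level or on the procedure, needs classical logic. We know of no earlier example of a non-classical extension of $\ha$ which satisfies it. Our main result (Theorem \ref{thm:main}) is that there is a recursively axiomatizable extension of $\ha$, in the same language, such that
\begin{enumerate}
\item every formula is equivalent to a prenex formula, which can be computed from it;
\item a schema of predicate logic has all its instances provable only if it is intuitionistically valid;
\item the disjunction and numerical existence properties hold;
\item the provable $\Pi_2$ sentences are those of $\ha$.
\end{enumerate}
In this theory the classes $\Sigma_k$ and $\Pi_k$ form a strict hierarchy which exhausts all formulas, as they do in $\pa$.

In Section \ref{sec:prep}, we fix the terminology. In Section \ref{sec:nec}, we find what the prenex normal form theorem does imply. In particular, a theory as above must prove a false sentence, and cannot be conservative over $\ha$ for all prenex sentences. In Sections \ref{sec:basic} and \ref{sec:model}, we turn an arbitrary countable Kripke model into a Kripke model of $\ha$ with prenex normal forms. This is the main construction. In Section \ref{sec:pnft}, we derive the main result, together with a true theory satisfying (1) and (2) (Theorem \ref{thm:true}). In Section \ref{sec:semi}, we return to subtheories of $\pa$. We show that one of them reduces $\U_k$ to $\Pi_{k+2}$ for all $k$, although it has intuitionistic propositional logic and does not prove $\DNE{(\Pi_1\lor\Pi_1)}$ (Theorem \ref{thm:semi}). The shift by two is optimal.

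Several tools are borrowed. Our cuts are built like the strong cuts of Kirby and Paris \cite{KP77}, from a variant of the dense sets of Paris \cite{Par78}. The use of Friedman's translation \cite{Fri78} to isolate one node of a Kripke model goes back to \cite{DMKV86}. We also use a formalized Aczel slash \cite{Acz68}, a variant of Visser's provability translation \cite{Vis82,VZ19}, and Solovay's construction \cite{Sol76}. For $\ha$ itself, property (2) is the theorem of de Jongh and Leivant (see \cite{Lei79}). The new device is to record the forcing relation at each node in the positions of the cuts at its children, in such a way that prenex formulas can read the record.

\section{Preparation}\label{sec:prep}

We use the formulation of $\ha$ with symbols for all primitive recursive functions \cite[Section 1.3]{Tro73}. A \emph{theory} is an extension of $\ha$ in this language. It is \emph{true} if its theorems hold in $\mathbb N$, and \emph{semi-classical} if it is contained in $\pa$. The classes $\Sigma_k$ and $\Pi_k$ consist of prenex formulas with a quantifier-free matrix, and we regard them as cumulative. For $\U_k,\E_k$ and their cumulative versions $\U_k^+,\E_k^+$, which occur only in Section \ref{sec:semi}, see \cite[Section 2]{FK21}.

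We write $\zt$ for classical second-order arithmetic, $\ipc$ for intuitionistic propositional logic, and $\iqc$ for intuitionistic predicate logic. The language of $\iqc$ has countably many predicate symbols of each arity, and no equality or function symbols. The principles $\LEM{\Gamma}$ and $\DNE{\Gamma}$ are $\vp\lor\neg\vp$ and $\neg\neg\vp\to\vp$ for $\vp\in\Gamma$. In particular, $\DNE{(\Pi_1\lor\Pi_1)}$ is the arithmetical lesser limited principle of omniscience. We also use Church's thesis $\mathrm{CT}_0$ \cite[3.2.14]{Tro73} and the following schemata for arbitrary $\vp$:
\[
\begin{array}{ll}
\mathrm{DNS}:&\forall x\neg\neg\vp\to\neg\neg\forall x\vp,\\
\mathrm{M}:&\forall x(\vp\lor\neg\vp)\land\neg\neg\exists x\vp\to\exists x\vp .
\end{array}
\]

\begin{definition}
A theory $T$ \emph{satisfies} PNFT if for each formula $\vp$ there is a prenex formula $\vp'$ with the same free variables such that $T\vdash\vp\lr\vp'$. It does so \emph{effectively} if $\vp'$ can be computed from $\vp$. A formula is \emph{positive} if it is built from quantifier-free formulas by $\land,\lor,\forall,\exists$.
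\end{definition}

\begin{lemma}[cf.\ {\cite[Lemmata 4.3 and 4.4]{FK21}}]\label{lem:pos}
Up to equivalence in $\ha$, the class $\Sigma_k$ is closed under $\land$ and $\lor$, and $\Pi_k$ is closed under $\land$ and under disjunction with a quantifier-free formula. Hence every positive formula is effectively equivalent in $\ha$ to a prenex formula with the same free variables.
\end{lemma}

\begin{definition}
Let $\vp^c\equiv Q_1x_1\cdots Q_nx_n\,\vp_{\rm qf}$ be a prenex form of $\vp$ in classical logic, with $\vp^c\equiv\vp$ if $\vp$ is prenex. For $\delta\in\Sigma_1$, we put
\[
[\vp]_\delta:\equiv Q_1x_1\cdots Q_nx_n(\vp_{\rm qf}\lor\delta),
\]
renaming bound variables to avoid those of $\delta$.
\end{definition}
This formula is positive, it is classically equivalent to $\vp\lor\delta$, and
\begin{equation}\label{eq:excuse}
\ha\vdash\delta\to[\vp]_\delta .
\end{equation}

\begin{lemma}[cf.\ \cite{KL68}]\label{lem:rfn}
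Let $Z$ be $\pa$ or $\zt$, and let $\rho_Z$ be the $\Pi_2$ sentence saying that all $\Sigma_1$ sentences provable in $Z$ are true. Then $Z+\neg\rho_Z$ is $\Pi_2$-conservative over $Z$.
\end{lemma}
\begin{proof}
For a sentence $\pi\in\Pi_2$, we have $Z+\rho_Z\vdash\Prv_Z(\ulcorner\pi\urcorner)\to\pi$. If $Z+\neg\rho_Z\vdash\pi$, then $Z$ itself proves this implication, and $Z\vdash\pi$ by L\"ob's theorem.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

After adding dummy quantifiers, a prenex formula $\theta$ has the form $\forall x_1\exists y_1\cdots\forall x_n\exists y_n\,\theta_{\rm qf}$. Let $\Sk_\theta(e)$ be the $\Pi_2$ formula saying that, for all $x_1,\dots,x_n$, the computations $y_i=\{e\}(\langle x_1,\dots,x_i\rangle)$ terminate and $\theta_{\rm qf}$ holds. Then $\ha\vdash\Sk_\theta(e)\to\theta$.

\begin{lemma}\label{lem:diag}
If $T$ satisfies {\rm PNFT}, then $T\vdash\theta\land\neg\exists e\,\Sk_\theta(e)$ for some prenex sentence $\theta$.
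\end{lemma}
\begin{proof}
Put $\pi(z,e):\equiv\forall x\exists y\,\mathrm T(z,\langle z,e,x\rangle,y)$, where $\mathrm T$ is Kleene's predicate. Take a prenex $\theta(z)$ with $T\vdash\theta(z)\lr\neg\exists e\,\pi(z,e)$. By the normal form theorem for $\Sigma_1$ formulas, there is $n$ such that $\ha\vdash\pi(\bar n,e)\lr\Sk_{\theta(\bar n)}(e)$. Then $T$ proves
\[
\pi(\bar n,e)\longrightarrow\Sk_{\theta(\bar n)}(e)\longrightarrow\theta(\bar n)\longrightarrow\neg\pi(\bar n,e).
\]
So $T\vdash\neg\exists e\,\pi(\bar n,e)$, and $\theta(\bar n)$ is as required.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $T$ be a consistent theory which satisfies {\rm PNFT}.
\begin{enumerate}
\item $T+\mathrm{CT}_0$ is inconsistent, and $T$ proves a prenex sentence which $\ha$ does not prove.
\item If $T$ is recursively axiomatizable and has the disjunction property, then $T$ refutes a true $\Pi_2$ sentence.
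\end{enumerate}
\end{theorem}
\begin{proof}
Let $\theta$ be as in Lemma \ref{lem:diag}.

(1): Applying $\mathrm{CT}_0$ once for each existential quantifier, we derive $\exists e\,\Sk_\theta(e)$ from $\theta$. Since $\ha$ is closed under the rule form of $\mathrm{CT}_0$, with a numeral for the index (see \cite[Chapter III]{Tro73}), $\ha\vdash\theta$ would likewise give $\ha\vdash\exists e\,\Sk_\theta(e)$.

(2): By Friedman's theorem \cite{Fri75}, $T$ has the numerical existence property. Given $x_1$, we can therefore search for $y_1$ together with a $T$-proof of the rest of $\theta$. Given also $x_2$, we search for $y_2$ in the same way, and so on. The final quantifier-free sentence is provable in $T$, and hence true. If $e$ is an index of this procedure, then $\Sk_\theta(\bar e)$ is true, and $T$ refutes it.
\end{proof}

\begin{theorem}\label{thm:nec}
Every semi-classical theory which satisfies {\rm PNFT} proves $\mathrm{DNS}$ and $\mathrm M$.
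\end{theorem}
\begin{proof}
For a formula $\alpha$, let $\vp^{(\alpha)}$ be the G\"odel--Gentzen translation of $\vp$ with $\alpha$ in the role of $\bot$, bound variables being renamed if necessary. It sends $\bot$ to $\alpha$, commutes with $\land,\to,\forall$, and puts $((\cdot)\to\alpha)\to\alpha$ around the other prime formulas, disjunctions and existential formulas. We use two known facts (\cite{Ish00}, see also \cite[Section 3]{FK23}): $\pa\vdash\vp$ implies $\ha\vdash\vp^{(\alpha)}$, and $\ha\vdash\theta\to\theta^{(\alpha)}$ for prenex $\theta$.

Let $T\subseteq\pa$ satisfy PNFT. If $\theta$ is a prenex form of $\vp$ in $T$, then $\pa\vdash\theta\to\vp$, and hence $\ha\vdash\theta\to\vp^{(\alpha)}$. Thus
\begin{equation}\label{eq:alpha}
T\vdash\vp\to\vp^{(\alpha)}\quad\text{for all }\vp\text{ and }\alpha .
\end{equation}
We reason in $T$. For DNS, take $\alpha:\equiv\bot$. By \eqref{eq:alpha} and the stability of $\vp^{(\bot)}$, the formula $\forall x\neg\neg\vp$ implies $\forall x\vp^{(\bot)}$. By \eqref{eq:alpha} again, $\neg\forall x\vp$ implies $\neg\forall x\vp^{(\bot)}$. This proves DNS.

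For M, take $\alpha:\equiv\exists x\vp$ and assume the premises. From $\neg\forall x\neg\vp$ and \eqref{eq:alpha}, we get $\forall x(\vp^{(\alpha)}\to\alpha)\to\alpha$. Fix $x$. If $\vp$ holds, then so does $\alpha$. If $\neg\vp$ holds, then $\vp^{(\alpha)}\to\alpha$ by \eqref{eq:alpha}. Thus $\forall x(\vp^{(\alpha)}\to\alpha)$, and $\alpha$ follows.
\end{proof}

\section{Basic lemmata}\label{sec:basic}

Write $\rho$ for $\rho_\pa$, say $\rho\equiv\forall x\exists y\,H(x,y)$ with $H$ quantifier-free. Since $\zt\vdash\rho$, everything in this section can be carried out in $\zt$.

Let $g(z)$ be the sum of the diagonal Ackermann function at $z$ and the least $b$ with $\forall x\le z\,\exists y\le b\,H(x,y)$. For each primitive recursive $f$ and all sufficiently large $z$, we have $f(\ol x)\le g(z)$ whenever $\ol x\le z$. A set is \emph{sparse} if $g(z)\le z'$ for all its elements $z<z'$. For nonempty finite sets, $X<X'$ means $\max X<\min X'$.

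\begin{definition}
A nonempty finite set $Z$ \emph{decides} a binary relation $R$ if, for all $z<z'$ in $Z$ and all $a\le z$,
\[
\exists y\le\max Z\;R(a,y)\quad\text{implies}\quad\exists y\le z'\;R(a,y).
\]
A finite set $X$ is \emph{$0$-large} if it is nonempty and sparse. It is \emph{$(n+1)$-large} if it is $0$-large and, for every $R\subseteq[0,\max X]^2$, there are $n$-large subsets $X_0<\dots<X_{m-1}$ of $X\setminus\{\min X\}$, with $m=4^{\min X}$, whose union decides $R$.
\end{definition}

\begin{lemma}\label{lem:large}
For every $n$, every infinite set has an $n$-large subset.
\end{lemma}
\begin{proof}
By induction on $n$. The case $n=0$ is trivial. For the step, let $S$ be infinite. We may assume that it is sparse. Suppose that no set $S\cap[0,N]$ with $N\in S$ is $(n+1)$-large, and choose a relation $R_N$ witnessing this. By K\"onig's lemma there is $R\subseteq\mathbb N^2$ which, for every $b$, agrees on $[0,b]^2$ with some $R_N$ with $N\ge b$.

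Choose an infinite $S'\subseteq S\setminus\{\min S\}$ such that, for all $z<z'$ in $S'$ and $a\le z$, $\exists y\,R(a,y)$ implies $\exists y\le z'\,R(a,y)$. Applying the induction hypothesis to tails of $S'$, we find $4^{\min S}$ successive $n$-large subsets of $S'$. Their union $Z$ decides $R$. It therefore decides some $R_N$ with $N\ge\max Z$, a contradiction.
\end{proof}

Largeness is decidable. So there is a total recursive $f$ such that $[y,f(y))$ has a $y$-large subset for every $y$. We define an infinite primitive recursive set $Y$ as follows. Its first element is $0$. The element after $y$ is the least $y'>y$ such that the computation of $f(y)$ stops within $y'$ steps with a value at most $y'$. Thus $[y,y')$ has a $y$-large subset whenever $y<y'$ are in $Y$.

\begin{definition}
The number $0$ is a \emph{tick}. If $u$ is a tick, then the next tick $u^+$ is the least $v$ such that $[u,v)$ contains more than $4^u$ elements of $Y$ and $\forall x\le u\,\exists y\le v\,H(x,y)$. The predicates $\Tick(u)$ and $\mathrm{Next}(u,v)$, the latter meaning that $u$ is a tick and $v=u^+$, are primitive recursive. We put
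\[
\sigma(u):\equiv\exists v\,(v>u\land\Tick(v)).
\]
\end{definition}

\begin{lemma}\label{lem:tick}
$\zt\vdash\forall u\,\sigma(u)$ and $\pa+\neg\rho\vdash\exists u(\Tick(u)\land\neg\sigma(u))$.
\end{lemma}
\begin{proof}
In $\zt$, each tick has a successor because $Y$ is infinite and $\rho$ holds. In $\pa$, if the ticks are unbounded, then $\rho$ holds by the definition of $u^+$. Otherwise there is a greatest tick.
\end{proof}

\section{A Kripke model}\label{sec:model}

In this section we fix the following data:
\begin{itemize}
\item a model $\M$ of $\zt$ whose set $M$ of numbers is nonstandard;
\item a nonstandard tick $u_0$ of $\M$;
\item in the sense of $\M$, a countable Kripke model $K$ for the language of $\iqc$, with root $r$, domains $D(p)$ and forcing relation $\Vdash_K$.
\end{itemize}
An object is \emph{internal} if it is definable in $\M$ with parameters. Let $L^+$ be the union of the languages of $\ha$ and $\iqc$. We build a Kripke model $\K$ for $L^+$. Its frame is internal, and its domains are external initial segments of $M$.

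We first define the frame, working in $\M$. Put $u_{n+1}:=u_n^+$. We use a primitive recursive coding of sequences in which a code exceeds its entries.

\begin{definition}
A \emph{node} of height $n$ is a sequence $w=((p_0,\ell_0),\dots,(p_n,\ell_n))$ with the following properties:
\begin{enumerate}
\item $r=p_0\le\dots\le p_n$ in $K$;
\item $\ell_i$ maps $[0,u_i^+)$ into $D(p_i)$, and $\ell_0\subseteq\dots\subseteq\ell_n$;
\item if $e=\langle u_i,\ulcorner\exists y\beta(\ol x,y)\urcorner,\ol a\rangle<u_i^+$ and $p_i\Vdash_K\exists y\beta(\ell_i(\ol a),y)$, then $p_i\Vdash_K\beta(\ell_i(\ol a),\ell_i(e))$.
\end{enumerate}
We write $p_w,\ell_w,u_w$ for $p_n,\ell_n,u_n$. Nodes are ordered by extension. A \emph{child} of $w$ is an extension by one entry.
\end{definition}

The number $e$ in (3) exceeds $u_i$ and $\ol a$. Hence any map from $[0,u_i]$ to $D(p_i)$ can be extended, by recursion on $e$, so as to satisfy (3). In particular, nodes of height $0$ exist, and
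\begin{equation}\label{eq:child}
\text{if $q\ge p_w$ and $d\in D(q)$, then $w$ has a child $v$ with $p_v=q$ and $\ell_v(u_v)=d$.}
\end{equation}

Next we choose the domains, in externally $\omega$ many steps. From now on, $k$ and all formulas are standard. Fix a computable enumeration $\vp_0,\vp_1,\dots$ of the $L^+$-formulas in which every formula comes after its proper subformulas. A number $a$ is read as the assignment $x_m\mapsto(a)_m$. Let $a[m:=y]$ denote the result, computed primitive recursively, of giving $x_m$ the value $y$.

\begin{definition}
A \emph{block system of rank $k$} at $w$ consists of subsets $Y_w$ and $X_{w,i}$ $(i<4^{u_w})$ of $[u_w,u_w^+)$ such that
\begin{enumerate}
\item each $X_{w,i}$ is $n$-large for some $n\ge u_0-k$;
\item for each $x\in X_{w,i}$, exactly $i+1$ elements of $Y_w$ are $\le x$.
\end{enumerate}
\end{definition}

We define block systems $(Y^k_w,(X^k_{w,i})_i)$ of rank $k$ and sets $F^k_w\subseteq M$. For each $k$, they are internal as functions of $w$. The set $F^k_w$ will describe the forcing of $\vp_k$ at $w$.

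Let $Y^0_w:=Y\cap[u_w,u_w^+)=\{y_0<y_1<\cdots\}$, and let $X^0_{w,i}$ be the first $y_i$-large subset of $[y_i,y_{i+1})$. For prime $\vp_k$, and in particular for $k=0$, we define $F^k_w$ directly. If $\vp_k$ is arithmetical, $F^k_w$ is the set of assignments satisfying it in $M$. If $\vp_k$ is $P(\ol t)$, it is the set of assignments under which $\ol t$ has values $\ol b<u_w^+$ with $p_w\Vdash_KP(\ell_w(\ol b))$.

\medskip\noindent\emph{Step $k$.} Suppose that the block systems of rank $k$ and $F^0,\dots,F^k$ are given. Put
\[
R^k_w(a,y):\Longleftrightarrow
\begin{cases}
a[m:=y]\in F^i_w&\text{if }\vp_{k+1}\equiv\exists x_m\vp_i,\\
a[m:=y]\notin F^i_w&\text{if }\vp_{k+1}\equiv\forall x_m\vp_i,
\end{cases}
\]
and let $R^k_w$ be empty in the other cases. By recursion in $\M$ on the height of a node $v$, we define a number $c^k_v<4^{u_v}$ and the block system of rank $k+1$ at $v$.
\begin{itemize}
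\item If $v$ has height $0$, put $c^k_v:=0$. If $v$ is a child of $w$, then $Y^{k+1}_w\subseteq[0,u_v)$ is already defined, and we put
\begin{equation}\label{eq:code}
c^k_v:=\sum_{a\in F^k_w,\ a<u_v}2^{2a}+\sum_{a\in Y^{k+1}_w}2^{2a+1}.
\end{equation}
\item Select the block $X^k_v:=X^k_{v,c^k_v}$. It is $n$-large for some $n\ge u_0-k>0$. Hence $X^k_v\setminus\{\min X^k_v\}$ contains at least $4^{u_v}$ successive $(n-1)$-large sets whose union $Z^k_v$ decides $R^k_v$. Make the least such choice. Let $X^{k+1}_{v,i}$ $(i<4^{u_v})$ be the first $4^{u_v}$ of these sets, and let $Y^{k+1}_v$ consist of their minima.
\end{itemize}
Finally, if $\vp_{k+1}$ is not prime, we define $a\in F^{k+1}_w$ according to its form:
\[
\begin{array}{ll}
\vp_i\land\vp_j:&a\in F^i_w\cap F^j_w;\\
\vp_i\lor\vp_j:&a\in F^i_w\cup F^j_w;\\
\vp_i\to\vp_j:&\text{for all $v\ge w$, if $a\in F^i_v$ then $a\in F^j_v$};\\
\exists x_m\vp_i:&\exists y\le\max Z^k_w\;R^k_w(a,y);\\
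\forall x_m\vp_i:&\text{for all $v\ge w$, }\neg\exists y\le\max Z^k_v\;R^k_v(a,y).
\end{array}
\]
This completes step $k$.

\medskip
We have $X^{k+1}_w\subseteq Z^k_w\subseteq X^k_w\setminus\{\min X^k_w\}$. So the numbers $m^k_w:=\min X^k_w$ increase strictly with $k$. We put
\[
I_w:=\{a\in M\mid a\le m^k_w\text{ for some standard }k\}.
\]

\begin{lemma}\label{lem:cut}
For each node $w$ and each $k$, the following hold:
\begin{enumerate}
\item $u_w\in I_w\subseteq[0,u_w^+)$, and $I_w$ is a substructure of $M$ which satisfies $\rho$;
\item for $a\in I_w$, we have $\exists y\in I_w\,R^k_w(a,y)$ if and only if $\exists y\le\max Z^k_w\;R^k_w(a,y)$;
\item $Y^k_w\cap I_w$ is coded by an element of $I_w$ and has $c^k_w+1$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The numbers $m^k_w$ are nonstandard and lie in the sparse set $X^0_w\subseteq[u_w,u_w^+)$. Thus $g(m^k_w)\le m^{k+1}_w$, and the claims follow from the choice of $g$.

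(2): All $m^j_w$ with $j>k$ lie in $Z^k_w$. This gives the ``only if'' direction. Conversely, take $j>k$ with $a\le m^j_w$. Since $Z^k_w$ decides $R^k_w$, there is a witness $y\le m^{j+1}_w$.

(3): For each $j\ge k$, we have $m^j_w\in X^k_w$, so exactly $c^k_w+1$ elements of $Y^k_w$ are $\le m^j_w$. Hence $Y^k_w\cap I_w=Y^k_w\cap[0,m^k_w]$. The binary code of this set is in $I_w$ by (1).
\end{proof}

Let $\K$ be the Kripke model on the set of all nodes, including those of nonstandard height, which has the structure $I_w$ at $w$, and in which $w\Vdash P(\ol a)$ means $p_w\Vdash_KP(\ell_w(\ol a))$. The domains increase by Lemma \ref{lem:cut}.(1). Quantifier-free arithmetical formulas are forced exactly when they hold in $M$. The greatest tick in $I_w$ is $u_w$. Therefore
\begin{equation}\label{eq:clock}
w\nVdash\sigma(u_w),\qquad\text{and}\qquad v\Vdash\sigma(u_w)\text{ for all }v>w .
\end{equation}

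\begin{lemma}\label{lem:force}
For $a\in I_w$, the node $w$ forces $\vp_k$ under the assignment $a$ if and only if $a\in F^k_w$. Moreover, $\K$ is a model of $\ha$.
\end{lemma}
\begin{proof}
The first assertion follows by induction on $k$. For prime formulas and connectives, the definition of $F^k$ repeats the forcing clause. For quantifiers, use Lemma \ref{lem:cut}.(2) and the closure of each $I_v$ under $a[m:=y]$.

The quantifier-free axioms of $\ha$ hold in substructures of $M$. For induction, suppose that $w$ forces $\vp(0)$ and $\forall x(\vp(x)\to\vp(x+1))$, with parameters from $I_w$. Let $v\ge w$ and $b\in I_v$. By the first assertion, the set $\{y\le b\mid v\Vdash\vp(y)\}$ is internal. It contains $0$ and is closed under successor below $b$. By induction in $\M$, it contains $b$.
\end{proof}

\begin{lemma}\label{lem:copy}
Let $\beta(\ol x)$ be a formula of the language of $\iqc$ and let $\ol a\in I_w$. Then $w\Vdash\beta(\ol a)$ if and only if $p_w\Vdash_K\beta(\ell_w(\ol a))$.
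\end{lemma}
\begin{proof}
By induction on $\beta$. The cases of prime formulas, $\land$ and $\lor$ are clear. For $\to$ and $\forall$, a counterexample at $v\ge w$ gives one at $p_v\ge p_w$. Conversely, a counterexample in $K$ gives one at a child of $w$ by \eqref{eq:child}. For $\exists y\gamma$, a witness $b\in I_w$ gives the witness $\ell_w(b)$. Conversely, if $p_w\Vdash_K\exists y\gamma(\ell_w(\ol a),y)$, then $\langle u_w,\ulcorner\exists y\gamma\urcorner,\ol a\rangle$ lies in $I_w$ and is a witness, by condition (3) on nodes.
\end{proof}

It remains to recover the sets $F^k_w$ by positive formulas.

\begin{definition}
A \emph{family} $S$ assigns a set $S_w\subseteq I_w^n$ to each node $w$, for a fixed $n$. A positive arithmetical formula $\theta(u,\ol x)$ \emph{expresses} $S$ if $\ha\vdash\sigma(u)\to\theta(u,\ol x)$ and, for all $w$ and $\ol a\in I_w$,
\[
\ol a\in S_w\iff w\Vdash\theta(u_w,\ol a).
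\]
A family is \emph{accessible} if both it and the family of its complements are expressed by such formulas.
\end{definition}

\begin{lemma}\label{lem:closure}
The following hold.
\begin{enumerate}
\item For arithmetical $\psi$, the formula $[\psi]_{\sigma(u)}$ expresses the family of sets defined by $\psi$ in the classical structures $I_w$.
\item If $S$ is accessible, then so is any family defined by a single first-order formula in the classical structures $(I_w,S_w)$.
\item If $\theta$ expresses $S$, then
\[
\sigma(u)\lor\forall u'\bigl(\neg\mathrm{Next}(u,u')\lor\theta(u',\ol x)\bigr)
\]
expresses the family of sets $\{\ol a\in I_w\mid\ol a\in S_v\text{ for all children $v$ of $w$}\}$.
\end{enumerate}
In {\rm(2)}, the new formulas are computed from the given ones alone.
\end{lemma}
\begin{proof}
By \eqref{eq:clock}, $\psi_{\rm qf}\lor\sigma(u)$ expresses the family defined by a quantifier-free $\psi_{\rm qf}$. Applying $\land$, $\lor$ or $\exists$ to expressing formulas performs the same classical operation at each node. This is also true of $\forall$. Indeed, each $v>w$ forces $\sigma(u_w)$, and hence forces $\theta(u_w,\ol a,b)$ for all $b\in I_v$. So $w\Vdash\forall y\,\theta(u_w,\ol a,y)$ if and only if $w\Vdash\theta(u_w,\ol a,b)$ for all $b\in I_w$. This proves (1). For (2), put the defining formula and its negation into negation normal form, and use the given formulas for $S$ and its complement.

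(3): The node $w$ does not force $\sigma(u_w)$, and for $v\ge w$ we have $u_w^+\in I_v$ exactly when $v>w$. So $w$ forces the displayed formula at $(u_w,\ol a)$ if and only if $v\Vdash\theta(u_w^+,\ol a)$ for all $v>w$. By persistence it suffices to consider children, and for them $u_w^+=u_v$.
\end{proof}

\begin{theorem}\label{thm:model}
From each $L^+$-formula $\vp(\ol x)$ one can compute a positive arithmetical formula $\theta_\vp(u,\ol x)$, independent of $\M$, $u_0$ and $K$, which expresses the family of sets $\{\ol a\in I_w\mid w\Vdash\vp(\ol a)\}$. If $\theta$ is any formula expressing this family, then every node forces
\[
\forall\ol x\bigl(\vp(\ol x)\lr\forall u(\neg\Tick(u)\lor\theta(u,\ol x))\bigr).
\]
\end{theorem}
\begin{proof}
We show by induction on $k$ that the families $(Y^k_w\cap I_w)_w$ and $(F^k_w\cap I_w)_w$ are accessible. The set $Y^0_w\cap I_w$ is defined in $I_w$ by ``$y\in Y$ and every tick is $\le y$''. So this family is accessible by Lemma \ref{lem:closure}.(1).

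Suppose that $(Y^k_w\cap I_w)_w$ is accessible. Let $C_w$ be the set of positions at which the binary expansion of $c^k_w$ has the digit $1$. By Lemma \ref{lem:cut}.(3), $j\in C_w$ is defined in $(I_w,Y^k_w\cap I_w)$ by
\[
\exists s\bigl(\forall y(y\in s\lr y\in Y^k_w)\land\text{the $j$-th digit of $\mathrm{card}(s)-1$ is $1$}\bigr),
\]
where $s$ is read as the code of a finite set. By Lemma \ref{lem:closure}.(2), the families given by $2a\in C_w$ and by $2a+1\in C_w$ are accessible. By \eqref{eq:code}, for $a\in I_w$ and every child $v$ of $w$,
\[
a\in F^k_w\iff2a\in C_v,\qquad a\in Y^{k+1}_w\iff2a+1\in C_v .
\]
Every node has a child. So Lemma \ref{lem:closure}.(3), applied to these two families and to their complements, shows that $(F^k_w\cap I_w)_w$ and $(Y^{k+1}_w\cap I_w)_w$ are accessible. This completes the induction.

The formulas obtained depend only on $k$, and they do so computably. By Lemma \ref{lem:force}, we get $\theta_{\vp_k}$ from the formula for $F^k$ by substituting a term which codes the assignment of $\ol x$.

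For the last assertion, note that $v\Vdash\sigma(u)$ for every tick $u\in I_v$ other than $u_v$. Hence $w$ forces $\forall u(\neg\Tick(u)\lor\theta(u,\ol a))$ if and only if $v\Vdash\theta(u_v,\ol a)$ for all $v\ge w$. This says that all $v\ge w$ force $\vp(\ol a)$, that is, $w\Vdash\vp(\ol a)$.
\end{proof}

\begin{remark}
The formulas for step $k+1$ contain those for step $k$, so their complexity grows with $k$. Thus the theorem does not give a truth definition.
\end{remark}

\section{Prenex normal form theorems}\label{sec:pnft}

For an $L^+$-formula $\vp(\ol x)$, put $\vp^\circ:\equiv\forall u(\neg\Tick(u)\lor\theta_\vp(u,\ol x))$. This is a positive arithmetical formula. For a formula $\alpha$ of the language of $\iqc$, let $\alpha^*$ be the arithmetical instance obtained by substituting $P(\ol x)^\circ$ for each $P(\ol x)$. Let $\eta$ be the false $\Sigma_2$ sentence $(\neg\rho_{\zt})^c$.

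\begin{lemma}\label{lem:counter}
Let $\alpha$ be a sentence with $\iqc\nvdash\alpha$. Then the data of Section \ref{sec:model} can be chosen so that every node of $\K$ forces $\eta$ and some node does not force $\alpha^*$.
\end{lemma}
\begin{proof}
The statement ``$\iqc\vdash\alpha$'' is a false $\Sigma_1$ sentence. By Lemma \ref{lem:rfn} and the soundness of $\zt$, it fails in some model $\M$ of $\zt+\eta$. Let $u_0$ be a tick above a witness for $\eta$. Since $\eta$ is false, $u_0$ is nonstandard. The completeness theorem for countable Kripke models is provable in $\zt$, so in $\M$ there is $K$ whose root does not force $\alpha$.

The witness for $\eta$ lies in every $I_w$, and so every node forces $\eta$. By Lemma \ref{lem:copy}, nodes of height $0$ do not force $\alpha$. By Theorem \ref{thm:model}, they force $\alpha\lr\alpha^*$.
\end{proof}

\begin{theorem}\label{thm:true}
There is a true recursively axiomatizable theory $T_1$ which satisfies {\rm PNFT} effectively, and such that $T_1\vdash\alpha^*$ if and only if $\iqc\vdash\alpha$, for all sentences $\alpha$ of predicate logic.
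\end{theorem}
\begin{proof}
Let $T_1$ be $\ha$ together with the universal closures of
\[
\vp\lr(\forall u\,\sigma(u)\land\vp^c)\lor(\eta\land\vp^\circ)
\]
for all arithmetical $\vp$. The right-hand side is positive, so Lemma \ref{lem:pos} gives PNFT. The axioms are true, since $\forall u\,\sigma(u)$ is true and $\eta$ is false. In the models of Lemma \ref{lem:counter}, every node forces $\eta$, and no node forces $\forall u\,\sigma(u)$ by \eqref{eq:clock}. By Theorem \ref{thm:model}, they are models of $T_1$. Hence $\iqc\nvdash\alpha$ implies $T_1\nvdash\alpha^*$. The converse is trivial.
\end{proof}

To obtain the disjunction property, we design the normal forms so that they are also correct under a slash. Let $W_e$ be a recursively enumerable set of sentences, with an index $e$ to be fixed below. Let $\Box\vp$ be the natural $\Sigma_1$ formula saying that $\vp$, with numerals for its free variables, is derivable from
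\[
\ha\cup\{\sigma(\bar n)\mid n\in\mathbb N\}\cup W_e .
\]
The sentences $\sigma(\bar n)$ are true and $\Sigma_1$, so they are already theorems of $\ha$. We list them as axioms to ensure that
\begin{equation}\label{eq:fast}
\pa\vdash\forall u\,\Box\sigma(u).
\end{equation}
This is a form of fast provability (cf.\ \cite{VZ19}).

\begin{definition}[cf.\ \cite{Acz68}]
The translation $\vp^\natural$ fixes prime formulas, commutes with $\land,\lor,\exists$, and satisfies
\[
(\vp\to\psi)^\natural:\equiv(\vp^\natural\to\psi^\natural)\land\Box(\vp\to\psi),\qquad
(\forall x\vp)^\natural:\equiv\forall x\vp^\natural\land\Box\forall x\vp .
\]
\end{definition}

\begin{lemma}\label{lem:slash}
For any choice of $e$, the following hold:
\begin{enumerate}
\item $\pa\vdash\vp^\natural\to\Box\vp$;
\item if $\ha\vdash\gamma\to\vp$, then $\pa\vdash\gamma^\natural\to\vp^\natural$;
\item $\pa\vdash\delta^\natural\lr\delta$ for $\delta\in\Sigma_1$;
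\item $\pa\vdash([\psi]_{\sigma(u)})^\natural\lr\psi\lor\sigma(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): By induction on $\vp$, using provable $\Sigma_1$-completeness for prime formulas.

(2): Present $\ha$ in natural deduction, with induction as a rule and the other axioms as rules on prime formulas. We show by induction on derivations that if $\vp$ is derivable from $\Gamma$, then $\vp^\natural$ is derivable from $\Gamma^\natural$ in $\pa$. The translation commutes with substitution of terms, provably in $\pa$. So each rule is simulated by the same rule, except that the introductions of $\to$ and $\forall$ also require the conjunct $\Box\vp$ for their conclusion $\vp$. This conjunct follows from (1) for the members of $\Gamma$, since $\vp$ is derivable from $\Gamma$.

(3): Quantifier-free formulas are equivalent in $\ha$ to prime formulas, so this follows from (2).

(4): By induction on the prefix of $\psi^c$. The matrix is handled by (3). At a universal quantifier, the additional $\Box$-conjunct is provable by \eqref{eq:excuse} and \eqref{eq:fast}.
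\end{proof}

We are now ready to prove the main result.

\begin{theorem}\label{thm:main}
There is a recursively axiomatizable theory $T_2$ such that
\begin{enumerate}
\item $T_2$ satisfies {\rm PNFT} effectively;
\item $T_2\vdash\alpha^*$ if and only if $\iqc\vdash\alpha$, for all sentences $\alpha$ of predicate logic;
\item $T_2$ has the disjunction and numerical existence properties;
\item $T_2$ is $\Pi_2$-conservative over $\ha$.
\end{enumerate}
\end{theorem}
\begin{proof}
For arithmetical $\vp(\ol x)$, put
\[
\vp^\bullet:\equiv\forall u\Bigl(\neg\Tick(u)\lor[\neg\rho\land\vp^\natural]_{\sigma(u)}\lor\bigl([\rho]_{\sigma(u)}\land\theta_\vp(u,\ol x)\bigr)\Bigr).
\]
This formula is computed from $\vp$ and $e$. By the recursion theorem, we fix $e$ so that $W_e$ consists of the universal closures of all formulas $\vp\lr\vp^\bullet$. Let $T_2:=\ha+W_e$. Then $\Box$ defines provability in $T_2$.

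(1): The formula $\vp^\bullet$ is positive, so Lemma \ref{lem:pos} applies.

(2): Consider a model $\K$ from Section \ref{sec:model}. Every $I_w$ satisfies $\rho$. By Lemma \ref{lem:closure}.(1), $[\neg\rho\land\vp^\natural]_{\sigma(u)}$ expresses the empty family and $[\rho]_{\sigma(u)}$ expresses the full family. So the last two disjuncts in $\vp^\bullet$ together express the same family as $\theta_\vp$. By Theorem \ref{thm:model}, $\K$ is a model of $T_2$. Now apply Lemma \ref{lem:counter}.

For (3) and (4), we claim that
\begin{equation}\label{eq:sound}
T_2\vdash\psi\quad\text{implies}\quad\pa+\neg\rho\vdash\psi^\natural .
\end{equation}
Indeed, $\pa+\neg\rho$ proves
\[
\begin{array}{cll}
&(\vp^\bullet)^\natural&\\
\llr&\Box\vp^\bullet\land\forall u\bigl(\neg\Tick(u)\lor\vp^\natural\lor\sigma(u)\bigr)&\text{by Lemma \ref{lem:slash}.(3), (4)}\\
\llr&\Box\vp^\bullet\land\vp^\natural&\text{by Lemma \ref{lem:tick}}\\
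\llr&\Box\vp\land\vp^\natural&\text{since $T_2\vdash\vp\lr\vp^\bullet$}\\
\llr&\vp^\natural&\text{by Lemma \ref{lem:slash}.(1).}
\end{array}
\]
The remaining conjuncts in the translation of $\forall\ol x(\vp\lr\vp^\bullet)$ have the form $\Box\xi$ with $T_2\vdash\xi$, and so they are provable in $\pa$. Thus $\pa+\neg\rho$ proves the translations of all sentences in $W_e$, and \eqref{eq:sound} follows from Lemma \ref{lem:slash}.(2).

(4): Let $T_2\vdash\pi$ with $\pi\in\Pi_2$. By \eqref{eq:sound} and Lemma \ref{lem:slash}.(3), $\pa+\neg\rho\vdash\pi$. Then $\pa\vdash\pi$ by Lemma \ref{lem:rfn}, and $\ha\vdash\pi$ since $\pa$ is $\Pi_2$-conservative over $\ha$ \cite{Fri78}.

(3): Suppose that $T_2$ proves a sentence $\exists x\psi(x)$. By \eqref{eq:sound} and Lemma \ref{lem:slash}.(1), $\pa+\neg\rho$ proves the $\Sigma_1$ sentence $\exists x\Box\psi(x)$. By Lemma \ref{lem:rfn}, this sentence is provable in $\pa$, and hence true. So $T_2\vdash\psi(\bar n)$ for some $n$. For a disjunction $\psi_1\lor\psi_2$, argue in the same way with $\Box\psi_1\lor\Box\psi_2$.
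\end{proof}

\begin{corollary}
Over $T_2$, every formula is equivalent to one in some $\Sigma_k$, and for each $k\ge1$ some $\Pi_k$ formula is not equivalent to any $\Sigma_k$ formula.
\end{corollary}
\begin{proof}
The consistent theory $\pa+\neg\mathrm{Con}(\pa)$ proves $\neg\rho$ and $\Box\bot$. Hence it proves $\psi^\natural\lr\psi$ for all $\psi$, and it contains $T_2$ by \eqref{eq:sound}. The hierarchy is strict in every consistent extension of $\pa$.
\end{proof}

\begin{remark}
Consider four properties of a theory: recursive axiomatizability, truth, the disjunction property and PNFT. By Theorem \ref{thm:nogo}, no theory has all four. Any three are compatible, as shown by $\ha$, $\pa$, true arithmetic and $T_2$.
\end{remark}

\begin{remark}
Property (2) concerns schemata with all their instances. As for restricted principles, every node of $\K$ forces $\forall u\neg\neg\sigma(u)$ and $\neg\forall u\,\sigma(u)$. So neither $T_1$ nor $T_2$ proves $\DNE{\Sigma_1}$, or even DNS for $\Sigma_1$ formulas.
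\end{remark}

\section{Semi-classical arithmetic}\label{sec:semi}

By Theorems \ref{thm:nogo} and \ref{thm:nec}, a recursively axiomatizable subtheory of $\pa$ which satisfies PNFT has neither property (2) nor property (3) of Theorem \ref{thm:main}. In this section, we show that it can still be far from classical, and that the levels need to rise only by two.

Write $\Prv(\vp)$ for the standard provability predicate of $\pa$ applied to $\vp$, with numerals for its free variables. By the diagonal lemma, take $s(n)\in\Sigma_1$ such that $\pa$ proves $\neg s(0)$ and $s(n+1)\lr\Prv(s(n))$. Put $\tau:\equiv\exists n\,s(n)$. Take $\delta(t)\in\Sigma_1$ such that $\pa$ proves $\delta(0)\lr\tau$ and $\delta(t+1)\lr s(t)$. We define
\[
\triangle\vp:\equiv\Prv(\tau\to\vp),\qquad\bd\vp:\equiv\vp\land\triangle\vp .
\]

\begin{lemma}\label{lem:false}
$\pa\vdash\exists t(\triangle\delta(t)\land\neg\delta(t))$.
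\end{lemma}
\begin{proof}
Reason in $\pa$. If $\neg\tau$, take $t=0$. Otherwise the least number satisfying $s$ has the form $n+1$. Then $\Prv(s(n))$ and $\neg s(n)$, and we take $t=n+1$.
\end{proof}

\begin{definition}
The translation $\vp^\flat$ fixes prime formulas, commutes with $\land,\lor,\exists$, and satisfies
\[
(\vp\to\psi)^\flat:\equiv\bd\bigl((\vp^\flat\to\psi^\flat)\land(\vp\to\psi)\bigr),\qquad
(\forall x\vp)^\flat:\equiv\bd\forall x\vp^\flat .
\]
We put $T_3:=\{\vp\mid\pa\vdash\vp^\flat\}$.
\end{definition}
This is the translation of \cite{Vis82} for provability in $\pa+\tau$, with the additional conjunct $\vp\to\psi$.

\begin{lemma}\label{lem:flat}
The following hold:
\begin{enumerate}
\item $\pa$ proves $\vp^\flat\to\vp$, $\vp^\flat\to\triangle\vp^\flat$ and $\triangle\bot\to(\vp^\flat\lr\vp)$;
\item if $\ha\vdash\gamma\to\vp$, then $\pa\vdash\gamma^\flat\to\vp^\flat$;
\item for $\lambda\in\Sigma_1$, $\pa$ proves $\lambda^\flat\lr\lambda$ and $(\neg\lambda)^\flat\lr\bd\neg\lambda$;
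\item for $\lambda\in\Sigma_1$, $\pa\vdash\triangle\lambda\to\bigl(([\psi]_\lambda)^\flat\lr\psi\lor\lambda\bigr)$.
\end{enumerate}
In particular, $T_3$ is a recursively axiomatizable semi-classical theory.
\end{lemma}
\begin{proof}
(1): By induction on $\vp$, using $\bd\xi\to\triangle\bd\xi$ for the second formula.

(2): We argue as in Lemma \ref{lem:slash}.(2). Suppose that $\vp\to\psi$ is introduced under assumptions $\Gamma$. Then $\Gamma^\flat$ implies $\vp^\flat\to\psi^\flat$ by the induction hypothesis. It also implies $\vp\to\psi$, since it implies $\Gamma$. By the second formula in (1), whenever $\Gamma^\flat$ implies $\xi$ in $\pa$, it implies $\bd\xi$. This gives $(\vp\to\psi)^\flat$, and it also handles the introduction of $\forall$. The other rules are simulated directly.

(3): This follows from (2) as before.

(4): By induction on the prefix of $\psi^c$. At a universal quantifier $\forall x\chi$, we have $\pa\vdash\lambda\to\forall x([\chi]_\lambda)^\flat$ by \eqref{eq:excuse}, (2) and (3). So the additional $\triangle$-conjunct follows from $\triangle\lambda$.

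Finally, $T_3$ is recursively enumerable. It is a theory by (2), and it is contained in $\pa$ by (1).
\end{proof}

\begin{lemma}\label{lem:level}
For $k\ge1$, every $\vp\in\U_k^+$ is equivalent in $T_3$ to a $\Pi_{k+2}$ formula with the same free variables.
\end{lemma}
\begin{proof}
If the formulas $\triangle\xi$ are counted as prime, then the translation preserves the classes $\U_k^+$ and $\E_k^+$. Indeed, it only adds prime conjuncts and copies of subformulas, with the same polarity and under the same quantifiers. Hence $\vp^\flat$ is classically equivalent to a $\Pi_k$ prefix followed by a Boolean combination of $\Sigma_1$ formulas. Such a combination is classically both $\Sigma_2$ and $\Pi_2$. So there is $\chi(z)\in\Sigma_k$ with $\pa\vdash\vp^\flat\lr\forall z\chi(z)$. Take also $\psi\in\Pi_k$ with $\pa\vdash\vp\lr\psi$.

Write $\triangle\delta(t)$ as $\exists p\,B(p,t)$ with $B$ quantifier-free, and put
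\[
\vp^\dagger:\equiv\forall t,p,z\Bigl(\neg B(p,t)\lor\bigl([\psi]_{\delta(t)}\land([\chi(z)]_{\delta(t)}\lor\neg\delta(t))\bigr)\Bigr),
\]
where the three quantifiers are contracted into one. Up to equivalence in $\ha$, we have $[\psi]_{\delta(t)}\in\Pi_{k+1}$, while $[\chi(z)]_{\delta(t)}$ and $\neg\delta(t)$ are in $\Sigma_{k+1}$. By Lemma \ref{lem:pos}, $\vp^\dagger$ is equivalent in $\ha$ to a $\Pi_{k+2}$ formula.

Classically, $\vp^\dagger$ is equivalent to $\forall t(\triangle\delta(t)\to\psi\lor\delta(t))$. So $\pa\vdash\vp^\dagger\lr\vp$ by Lemma \ref{lem:false}. Next, under the assumption $\triangle\delta(t)\land\neg\delta(t)$, the formula $\bd\neg\delta(t)$ is equivalent to $\triangle\bot$. Hence, by Lemmata \ref{lem:false} and \ref{lem:flat}, $\pa$ proves
\[
\begin{array}{cl}
&(\vp^\dagger)^\flat\\
\llr&\bd\forall t\Bigl(\triangle\delta(t)\to(\psi\lor\delta(t))\land\forall z\bigl(\chi(z)\lor\delta(t)\lor\bd\neg\delta(t)\bigr)\Bigr)\\[3pt]
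\llr&\bd\bigl(\vp\land(\vp^\flat\lor\triangle\bot)\bigr)\\
\llr&\bd\vp^\flat\\
\llr&\vp^\flat .
\end{array}
\]
The two equivalences together give $\pa\vdash(\vp\lr\vp^\dagger)^\flat$.
\end{proof}

\begin{theorem}\label{thm:semi}
The semi-classical theory $T_3$ satisfies {\rm PNFT}, with normal forms in $\Pi_{k+2}$ for the formulas in $\U_k^+$. It does not prove $\DNE{(\Pi_1\lor\Pi_1)}$. It proves all arithmetical instances of a propositional formula only if that formula is provable in $\ipc$.
\end{theorem}
\begin{proof}
The first assertion is Lemma \ref{lem:level}, since every formula lies in some $\U_k^+$.

Let $(J,\le)$ be a finite rooted partial order. Solovay's construction \cite{Sol76} gives sentences $L_i$ for $i\in J$, and $\Sigma_1$ sentences $\lambda_V$ for upward closed $V\subseteq J$. Here $L_i$ says that the Solovay function has limit $i$, and $\lambda_V$ says that it takes a value in $V$. If $V$ and $V'$ are disjoint, then $\pa\vdash\neg(\lambda_V\land\lambda_{V'})$. Each $\pa+L_i$ is consistent and proves the following:
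\begin{itemize}
\item[(a)] $\lambda_V$ if $i\in V$, and $\neg\lambda_V$ if $i\notin V$;
\item[(b)] $\Prv(\bigvee_{j>i}L_j)$, and $\neg\Prv(\neg L_j)$ for each $j>i$.
\end{itemize}
Since $\pa\vdash s(n)\to s(n+1)$, induction from the top of $J$ and (b) show that $\pa+L_i\vdash s(\bar n)$ for some $n$. So $L_i$ implies $\Prv(\tau)$, and (b) holds with $\triangle$ in place of $\Prv$. Say that a sentence \emph{holds} or \emph{fails at $i$} if $\pa+L_i$ proves or refutes it, respectively. We obtain:
\begin{itemize}
\item[(c)] Suppose that $\xi$ holds or fails at each point. Then $\bd\xi$ holds at $i$ if $\xi$ holds at all $j\ge i$, and it fails at $i$ otherwise.
\end{itemize}

First let $J$ consist of a root and two maximal points $a,b$. By $\Pi_2$-conservativity, $\ha$ proves $\neg(\lambda_{\{a\}}\land\lambda_{\{b\}})$, and hence $\neg\neg(\neg\lambda_{\{a\}}\lor\neg\lambda_{\{b\}})$. By (a) and (c), $(\neg\lambda_{\{a\}}\lor\neg\lambda_{\{b\}})^\flat$ fails at the root. Thus $T_3\nvdash\DNE{(\Pi_1\lor\Pi_1)}$.

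Now suppose that $\ipc\nvdash A_0$, and let $J$ carry a Kripke countermodel. For each $i$, choose a maximal point $m(i)\ge i$. Define a substitution by
\[
q':\equiv\lambda_{\{i\,\mid\, i\Vdash q\}}\lor\bigvee_{j:\ m(j)\Vdash q}\bigl(\lambda_{\{i\,\mid\, i\ge j\}}\land\neg\lambda_{\{i\,\mid\, i>j\}}\bigr).
\]
We show by induction on a propositional formula $A$ that
\begin{itemize}
\item $A'$ holds at $i$ if $m(i)\Vdash A$, and fails at $i$ otherwise;
\item $(A')^\flat$ holds at $i$ if $i\Vdash A$, and fails at $i$ otherwise.
\end{itemize}
Consider a variable $q$. By (a), the disjunct with index $j$ holds at $i$ if $j=i$, and fails otherwise. By (c), its translation holds at $i$ if $j=i$ and $i$ is maximal, and fails otherwise. Both claims follow, since $i\Vdash q$ implies $m(i)\Vdash q$, and $m(i)=i$ for maximal $i$. The cases of $\bot,\land,\lor$ are clear.

For $A_1\to A_2$, the first claim holds because forcing at a maximal point is classical. By (c), $(A_1'\to A_2')^\flat$ holds at $i$ if, for all $j\ge i$, neither $j$ nor $m(j)$ forces $A_1$ without forcing $A_2$, and it fails otherwise. This condition is just $i\Vdash A_1\to A_2$.

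Hence $(A_0')^\flat$ fails at the root, and $T_3\nvdash A_0'$.
\end{proof}

The next proposition shows that $k+2$ cannot be replaced by $k+1$ in Theorem \ref{thm:semi}.

\begin{proposition}[cf.\ {\cite[Lemma 7.1]{FK21}}]
Let $T$ be semi-classical. If every $\U_1$ formula is equivalent in $T$ to a $\Pi_2$ formula, then $T\vdash\DNE{(\Pi_1\lor\Pi_1)}$.
\end{proposition}
\begin{proof}
Let $\vp$ be a disjunction of two $\Pi_1$ formulas. Take $\pi,\pi'\in\Pi_2$ equivalent in $T$ to $\vp$ and $\neg\neg\vp$, respectively. Then $\pa\vdash\pi'\to\pi$. By \cite[Theorem 6.14]{FK21}, an implication from a prenex formula to a $\Pi_2$ formula which is provable in $\pa$ is provable in $\ha$. Thus $T\vdash\neg\neg\vp\to\vp$.
\end{proof}

\begin{corollary}
Among the principles $\LEM{\Sigma_k}$, $\LEM{\Pi_k}$, $\DNE{\Sigma_k}$ and $\DNE{(\Pi_k\lor\Pi_k)}$ with $k\ge1$, exactly one is provable in every semi-classical theory satisfying {\rm PNFT}, namely $\DNE{\Sigma_1}$.
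\end{corollary}
\begin{proof}
$\DNE{\Sigma_1}$ follows from M, so Theorem \ref{thm:nec} applies. Each of the others implies $\DNE{(\Pi_1\lor\Pi_1)}$ over $\ha$ (see \cite{ABHK04}), so $T_3$ does not prove it.
\end{proof}

Table \ref{table} summarizes the three theories. Each is recursively axiomatizable and satisfies PNFT.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|}
\hline
&Further property&Logic&Unavoidable consequence\\
\hline\hline
$T_1$&true&$\iqc$&no disjunction property\\
&&(Theorem \ref{thm:true})&(Theorem \ref{thm:nogo})\\
\hline
$T_2$&disjunction and numerical&$\iqc$&refutes a true $\Pi_2$ sentence\\
&existence properties&(Theorem \ref{thm:main})&(Theorem \ref{thm:nogo})\\
\hline
$T_3$&contained in $\pa$&propositionally $\ipc$&proves DNS and M\\
&&(Theorem \ref{thm:semi})&(Theorem \ref{thm:nec})\\
\hline
\end{tabular}
\caption{Non-classical theories with the prenex normal form theorem}
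\label{table}
\end{table}

\begin{thebibliography}{99}

\bibitem{Acz68}
P.~Aczel. Saturated intuitionistic theories. In {\em Contributions to Mathematical Logic}, pages 1--11. North-Holland, 1968.

\bibitem{ABHK04}
Y.~Akama, S.~Berardi, S.~Hayashi, and U.~Kohlenbach. An arithmetical hierarchy of the law of excluded middle and related principles. In {\em Proceedings of LICS 2004}, pages 192--201, 2004.

\bibitem{Bur00}
W.~Burr. Fragments of Heyting arithmetic. {\em J. Symb. Log.}, 65:1223--1240, 2000.

\bibitem{DMKV86}
D.~van Dalen, H.~Mulder, E.~C.~W. Krabbe, and A.~Visser. Finite Kripke models of HA are locally PA. {\em Notre Dame J. Formal Logic}, 27:528--532, 1986.

\bibitem{Fri75}
H.~Friedman. The disjunction property implies the numerical existence property. {\em Proc. Nat. Acad. Sci. U.S.A.}, 72:2877--2878, 1975.

\bibitem{Fri78}
H.~Friedman. Classically and intuitionistically provably recursive functions. In {\em Higher Set Theory}, pages 21--27. Springer, 1978.

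\bibitem{FK21}
M.~Fujiwara and T.~Kurahashi. Prenex normal form theorems in semi-classical arithmetic. {\em J. Symb. Log.}, 86, 2021. arXiv:2009.03485.

\bibitem{FK23}
M.~Fujiwara and T.~Kurahashi. Conservation theorems on semi-classical arithmetic. {\em J. Symb. Log.}, 88, 2023. arXiv:2107.11356.

\bibitem{FK25}
M.~Fujiwara and T.~Kurahashi. Hierarchical formula classes with respect to semi-classical prenex normalization. arXiv:2506.22348, 2025.

\bibitem{Ish00}
H.~Ishihara. A note on the G\"odel--Gentzen translation. {\em Math. Log. Q.}, 46:135--137, 2000.

\bibitem{KP77}
L.~Kirby and J.~Paris. Initial segments of models of Peano's axioms. In {\em Set Theory and Hierarchy Theory V}, Lecture Notes in Mathematics 619, pages 211--226. Springer, 1977.

\bibitem{KL68}
G.~Kreisel and A.~L\'evy. Reflection principles and their use for establishing the complexity of axiomatic systems. {\em Z. Math. Logik Grundlagen Math.}, 14:97--142, 1968.

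\bibitem{Lei79}
D.~Leivant. {\em Absoluteness of Intuitionistic Logic}. Mathematical Centre Tracts 73, Amsterdam, 1979.

\bibitem{Lei81}
D.~Leivant. Implicational complexity in intuitionistic arithmetic. {\em J. Symb. Log.}, 46:240--248, 1981.

\bibitem{Nak26}
S.~Nakata. A $j$-translation with Kripke forcing relation. arXiv:2602.23218, 2026.

\bibitem{Par78}
J.~Paris. Some independence results for Peano arithmetic. {\em J. Symb. Log.}, 43:725--731, 1978.

\bibitem{Sol76}
R.~M. Solovay. Provability interpretations of modal logic. {\em Israel J. Math.}, 25:287--304, 1976.

\bibitem{Suz22}
N.-Y. Suzuki. A note on the prenex normal form theorem in super-intuitionistic predicate logics (in Japanese). {\em RIMS K\^oky\^uroku}, 2228, 2022.

\bibitem{Tro73}
A.~S. Troelstra, editor. {\em Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}. Lecture Notes in Mathematics 344. Springer, 1973.

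\bibitem{Vis82}
A.~Visser. On the completeness principle: a study of provability in Heyting's arithmetic and extensions. {\em Ann. Math. Logic}, 22:263--295, 1982.

\bibitem{VZ19}
A.~Visser and J.~Zoethout. Provability logic and the completeness principle. {\em Ann. Pure Appl. Logic}, 170, 2019. arXiv:1804.09451.

\bibitem{Weh97}
K.~F. Wehmeier. Fragments of HA based on $\Sigma_1$-induction. {\em Arch. Math. Logic}, 37:37--49, 1997.

\end{thebibliography}
\end{document}
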